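\documentclass[twocolumn,amsmath,amssymb,prl,10pt,nofootinbib]{revtex4}
\usepackage[breaklinks,colorlinks,citecolor=blue]{hyperref}

\begin{document}
\title{Evaporation fixes the GeV energy scale of bouncing black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouncing primordial black holes have been proposed as the origin of the {\it Fermi} GeV excess, with a bounce time adjusted to give the observed photon energy. We show that the energy needs no adjustment once the bounce is treated as a random process acting on evaporating black holes. Let the emitted wavelength be the Schwarzschild radius. For every sufficiently slow bounce, with a time scale growing as a power of the mass between 2 and 3, and for every initial mass spectrum with slope between 2 and 3, the signal then peaks between $0.98$ and $2.95$ GeV. The upper limit holds at any bounce rate. In the main cases we obtain the spectrum in closed form. We also derive two signatures, a Hawking counterpart and simultaneous photon pairs, which together would measure the quantum-gravity parameter of the model. The morphology of the excess is not explained.
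\end{abstract}
\maketitle

\section{Introduction}

A very slow quantum-gravity process can become observable if it is given the age of the Universe to act. The tunneling of a black hole into a white hole is a candidate \cite{RV,HR}. Its time scale has been estimated, in Planck units, as
\begin{equation}\label{tau}
\tau=4kM^2,
\end{equation}
where $M$ is the mass and $k$ is unknown. Primordial black holes (PBHs) could then be exploding today, with a \emph{low-energy} component whose wavelength is the size of the horizon \cite{BRV}.

Barrau, Bolliet, Schutten and Vidotto \cite{BBSV} found that this component fits the gamma-ray excess of the galactic center, which peaks at 1--3 GeV \cite{CCW,CCMW}. They took the lifetime to be exactly $\tau$, neglected the Hawking mass loss, and fitted $k\sim10^{22}$ together with the width of the signal. The photon energy then scales as $\sqrt{k}$, so the GeV scale is an input. They left two problems open: to obtain this energy without tuning, and to include the distribution of bounce times.

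Several ingredients are already available. Random lifetimes at constant mass were studied in \cite{RVV,BMM}, and the energy of the signal was found in \cite{BMM} to depend on both $k$ and the mass spectrum. Ewasiuk and Profumo \cite{EP} computed event rates for fast radio bursts. They described the competition with evaporation by adding two inverse lifetimes at fixed mass, and noted a window near the evaporation boundary. The way evaporation alone reshapes a mass spectrum is classical \cite{MC,CKSY16,MP,Agashe}. Finally, Barrau and Rovelli \cite{BR} obtained a GeV scale from evaporation by postulating that every black hole explodes at a set fraction of its initial mass.\\

In this article we follow the mass loss and the random bounce together, and show that solving the second problem of \cite{BBSV} also answers the first. Evaporation depletes the light black holes, while the heavy ones are rare and slow to bounce. The emission is therefore concentrated near the mass that evaporates in the age of the Universe. We turn this remark into two-sided bounds on the peak energy. They require no explosion mass, no particular value of the rate, and no power-law mass spectrum, and they allow for particle thresholds in the Hawking emission.

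The first part defines the model and states the result. The second part derives it and solves the main cases exactly. The third part compares the spectrum with {\it Fermi} measurements and computes the accompanying Hawking emission. The fourth part gives signatures and the required abundance.

\section{Parameters of the model}

We consider non-rotating PBHs formed at $t\simeq0$ and neglect accretion. Until it bounces, a black hole loses mass as \cite{Page,MacGibbon}
\begin{equation}\label{evap}
\frac{dM}{dt}=-\frac{\alpha(M)}{M^2},\qquad
t_{ev}(M)=\int_0^M\frac{m^2\,dm}{\alpha(m)},
\end{equation}
where $t_{ev}$ is the evaporation time. Lighter black holes emit more species, so
\begin{equation}
a(M)\equiv-\frac{d\ln\alpha}{d\ln M}\ge0 .
\end{equation}
Let $t_H=4.35\times10^{17}$ s be the age of the Universe. The mass defined by $t_{ev}(M_*)=t_H$ is $M_*=5.0\times10^{14}$ g \cite{MCP}. For $M\ge M_*$ the standard emission law gives $a\le1/2$.\footnote{In the parametrization of \cite{MacGibbon}, $\alpha\propto1.569+\sum_jc_je^{-z_j}$ with $z_j=T_j/T$ and $T$ the Hawking temperature. The relevant pairs $(c_j,T_j/{\rm MeV})$ are $(0.569,23.4)$, $(3.41,66)$, $(1.71,110)$ and $(0.963,100)$, for muons, light quarks, strange quarks and gluons. For $M\ge M_*$ one has $T\le21.15$ MeV and all $z_j>1$. The sum $\sum_jc_jz_je^{-z_j}$ is then largest at $M_*$, where it equals $0.77$, so $a\le0.77/1.569<1/2$. The electron threshold, near $10^{17}$ g, gives $a\le0.21$ when modeled in the same way. Neutrinos are treated as massless.} No upper limit on $a$ will be needed below $M_*$, where the QCD threshold lies.\\

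The probability per unit time that a black hole of current mass $M$ and age $t$ bounces is taken to be
\begin{equation}\label{rate}
\Gamma=g(t)\,M^{-p},
\end{equation}
with $g$ an arbitrary positive integrable function. Equation \eqref{tau} corresponds to $p=2$ and $g=1/(4k)$. A bounce time proportional to the Hawking time corresponds to $p=3$. A growing $g$ describes quantum effects that accumulate with age. The strength of the process is measured by
\begin{equation}\label{lambda}
\lambda=M_*^{-p}\int_0^{t_H}g(t)\,dt .
\end{equation}
For Eq. \eqref{tau}, $\lambda=k_*/k$ with $k_*=t_H/(4M_*^2)=3.8\times10^{21}$.

We call the bounce \emph{slow} when $\lambda\le1$. This range begins near the largest $k$ admitted in \cite{BBSV}, where every black hole had to bounce before its Page time. We do not impose that condition. With a random lifetime, some black holes bounce and others evaporate at any value of $k$.\\

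A bounce converts a fixed fraction $\eta$ of the mass into primary photons of energy
\begin{equation}\label{line}
E=\kappa/M .
\end{equation}
We adopt the prescription of \cite{BRV,BBSV} that the wavelength is $2M$, which gives $\kappa=\pi$ and
\begin{equation}
E_*\equiv\kappa/M_*=1.67~{\rm GeV}.
\end{equation}
This prescription is a hypothesis of the model and rests on dimensional analysis. Other coefficients have been used ($\kappa=1/4$ in \cite{BMM}), and all the bounce energies below scale as $\kappa/\pi$. As in \cite{BBSV}, the photons are assumed to escape without being reprocessed; see \cite{Villani} for a photospheric model.

The last input is the initial mass spectrum $n_i(M)=dN/dM$, with local slope $s(M)=-d\ln n_i/d\ln M$. Scale-invariant fluctuations give $2\le s\le3$ for equations of state ranging from dust to a stiff fluid, and $s=5/2$ for radiation \cite{Carr}. We allow $s$ to vary with the mass and assume nothing about $n_i$ below $M_*$.\\

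Our main result concerns the spectral energy density $S(E)=E^2\,d^2N_\gamma/dE\,dt$ of the primary photons.

{\it Suppose that $2\le p\le3$ and $\lambda\le1$, and that $2\le s(M)\le3$ and $a(M)\le1/2$ for $M\ge M_*$. Then $S$ has a maximum, and every local maximum lies between $E_*/1.7$ and $(11/2)^{1/3}E_*$. For $\kappa=\pi$,}
\begin{equation}\label{main}
0.98~{\rm GeV}<E_{peak}<2.95~{\rm GeV}.
\end{equation}
{\it The upper limit holds for every $\lambda$, and for $p=2$ it improves to $2.34$ GeV.}

\section{Modeling of the gamma-ray emission}

Consider a black hole whose mass today is $M=xM_*$, so that $x=E_*/E$. Its mass $m(t)$ at earlier times obeys
\begin{equation}\label{char}
t_{ev}(m(t))=t_{ev}(M)+t_H-t .
\end{equation}
Its initial mass $M_i=m(0)$ is larger than both $M$ and $M_*$. Define $w(M)=M^3/\alpha(M)$, which equals $dt_{ev}/d\ln M$ and satisfies $d\ln w/d\ln M=3+a$. Differentiating Eq. \eqref{char} at fixed $t$ gives
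\begin{equation}\label{jac}
\frac{\partial\ln m}{\partial\ln M}=\frac{w(M)}{w(m)}\le1 .
\end{equation}
At $t=0$ this reads
\begin{equation}\label{r}
r\equiv\frac{d\ln M_i}{d\ln M}=\frac{M^3}{M_i^3}\,\frac{\alpha(M_i)}{\alpha(M)} .
\end{equation}
The probability that the black hole has not bounced is $e^{-h}$, where
\begin{equation}
h=\int_0^{t_H}g(t)\,m(t)^{-p}\,dt .
\end{equation}
There are therefore $M_in_i(M_i)\,r\,e^{-h}$ black holes today per unit $\ln M$. Each has a mean power $\eta M\Gamma$ in primary photons, and $|d\ln E|=|d\ln M|$. Hence
\begin{equation}\label{S}
S=\eta\,g(t_H)\,M^{1-p}\,w(M)\,\frac{M_i\,n_i(M_i)}{w(M_i)}\,e^{-h}.
\end{equation}
Its logarithmic slope $\varphi=d\ln S/d\ln x$ is
\begin{equation}\label{phi}
\varphi=4-p+a(M)-r\left[s(M_i)+2+a(M_i)\right]+\Delta ,
\end{equation}
where, by Eq. \eqref{jac},
\begin{equation}
\Delta=-\frac{dh}{d\ln M}=p\int_0^{t_H}\frac{g(t)}{m^p}\,\frac{w(M)}{w(m)}\,dt .
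\end{equation}
Since $m\ge M$,
\begin{equation}\label{Delta}
0\le\Delta\le p\lambda x^{-p}.
\end{equation}
The size of the bounce rate enters the shape of the spectrum only through $\Delta$, which remains bounded for all slow bounces.\\

We next bound $r$. Write $s_-\le s\le s_+$ and $a\le a_0$ for masses above $M_*$, with $s_->0$. Because $\alpha(M_i)\le\alpha(M)$ and $M_i\ge M_*$, Eq. \eqref{r} gives
\begin{equation}\label{rup}
r\le x^3 .
\end{equation}
For a lower bound, let $m_*(t)$ be the trajectory that starts at $M_*$ and reaches zero today. By Eq. \eqref{char}, $m\ge m_*$ at all times, so
\begin{equation}\label{cube}
M_i^3-M^3=3\!\int_0^{t_H}\!\!\alpha(m)\,dt\le3\!\int_0^{t_H}\!\!\alpha(m_*)\,dt=M_*^3 .
\end{equation}
If $x\ge1$, then $a\le a_0$ between $M$ and $M_i$, so that $\alpha(M_i)/\alpha(M)\ge(M/M_i)^{a_0}$. With Eqs. \eqref{r} and \eqref{cube}, this yields
\begin{equation}\label{rlow}
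r\ge(1+x^{-3})^{-1-a_0/3}\qquad(x\ge1).
\end{equation}

On the high-energy side, Eqs. \eqref{phi}, \eqref{Delta} and \eqref{rup} give
\begin{equation}\label{philow}
\varphi\ge4-p-(s_++2+a_0)\,x^3 .
\end{equation}
For $p<4$, the spectrum thus decreases strictly with energy above
\begin{equation}\label{ceiling}
E_{max}=E_*\left(\frac{s_++2+a_0}{4-p}\right)^{1/3},
\end{equation}
whatever the function $g$. For $s_+=3$ and $a_0=1/2$, $E_{max}$ rises from $2.34$ GeV at $p=2$ to $2.95$ GeV at $p=3$.

On the low-energy side, Eqs. \eqref{phi}, \eqref{Delta} and \eqref{rlow} give, for $x\ge1$,
\begin{equation}\label{phiup}
\varphi\le4-p+a_0+\frac{p\lambda}{x^p}-\frac{s_-+2}{(1+x^{-3})^{1+a_0/3}} .
\end{equation}
Take $x\ge1.7$ and $p\ge2$. Then $p\ln x>1$, so $px^{-p}$ decreases with $p$ and is at most $2x^{-2}$. For $\lambda\le1$, $s_-=2$ and $a_0=1/2$ it follows that
\begin{equation}
\varphi\le\frac52+\frac{2}{x^2}-\frac{4}{(1+x^{-3})^{7/6}} .
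\end{equation}
The right-hand side decreases with $x$, and at $x=1.7$ it equals $3.192-3.222<0$. The spectrum thus increases strictly with energy up to $E_*/1.7$. Being continuous, it attains its maximum, and all its local maxima lie between $E_*/1.7$ and $E_{max}$. This proves Eq. \eqref{main}.\\

The hypotheses can be relaxed in several ways. The condition $s\le3$ was used only for $x<1$, that is for $M_i\le2^{1/3}M_*$ by Eq. \eqref{cube}, so the mass spectrum may steepen freely at larger masses. Doubling $a_0$ only widens the interval to $0.79$--$3.04$ GeV, as follows from Eq. \eqref{ceiling} and from Eq. \eqref{phiup} at $x=2.1$.

The line may also have a width. If the energy of a bounce is distributed in $\xi=EM/\kappa$ with a fixed law $dP(\xi)$ on $[\xi_1,\xi_2]$, the spectrum becomes $\int S(E/\xi)\,dP(\xi)$. The two monotonicity statements persist, with the limits of Eq. \eqref{main} multiplied by $\xi_1$ and $\xi_2$.

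Finally, the rate might be set by the initial mass, $\Gamma=g(t)M_i^{-p}$. Then $h=\lambda(M_*/M_i)^p$ and
\begin{equation}
\varphi=4+a(M)-r\left[s(M_i)+2+a(M_i)+p(1-h)\right].
\end{equation}
Under the hypotheses of Eq. \eqref{main}, the bracket is at most $8.5$, so $\varphi>0$ for $x^3<4/8.5$. For $x\ge2$ the bracket is at least $5.5$ and $r>0.87$, so $\varphi<0$. The peak then lies between $0.83$ and $2.15$ GeV.\\

We now return to Eq. \eqref{rate} and take $\alpha$, $s>0$ and $g$ constant, in which case the spectrum is explicit. One has $M_*^3=3\alpha t_H$ and $M_i=yM_*$, with $y=(1+x^3)^{1/3}$. For $p=2$, Eq. \eqref{evap} gives $h=(M_i-M)/(4k\alpha)=3\lambda(y-x)$, and Eq. \eqref{S} becomes
\begin{equation}\label{exact}
S\propto x^2\,y^{-s-2}\,e^{-3\lambda(y-x)} .
\end{equation}
With $v=x/y$, its slope is $\varphi=2-(s+2)v^3+3\lambda x(1-v^2)$. Using $x^3=v^3/(1-v^3)$, the condition $\varphi=0$ can be written as
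\begin{equation}\label{peak}
3\lambda=x^2Q,\quad Q=\left(s+2-\frac{2}{v^3}\right)\!\left(1+\frac{v^2}{1+v}\right).
\end{equation}
The function $Q$ is negative for $x^3<2/s$. Beyond this point both its factors are positive and increase with $x$. There is thus exactly one peak. Its energy increases with $k$ and saturates:
\begin{equation}\label{sat}
E_{peak}\to(s/2)^{1/3}E_*\qquad(k\to\infty).
\end{equation}
For PBHs formed in the radiation era the limit is $1.80$ GeV. Table \ref{tab} shows how quickly it is reached.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$k/k_*$ & $1/3$ & $1$ & $10$ & $100$ & $\infty$\\ \hline
$x$ at the peak & 1.715 & 1.228 & 0.960 & 0.932 & 0.928\\
$E_{peak}$ (GeV) & 0.97 & 1.36 & 1.74 & 1.79 & 1.80\\
$E_*\sqrt{k/k_*}$ (GeV) & 0.96 & 1.67 & 5.3 & 16.7 & $\infty$\\
\end{tabular}
\end{ruledtabular}
\caption{Roots of Eq. \eqref{peak} for $s=5/2$ and the corresponding energies. The last line is the energy obtained from $\tau=t_H$ at constant mass, the relation used in \cite{BBSV}.}
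\label{tab}
\end{table}

For $p=3$ one finds $h=3\lambda\ln(y/x)$, so that
\begin{equation}
S\propto\frac{x^{1+3\lambda}}{y^{s+2+3\lambda}},\qquad
E_{peak}=E_*\left(\frac{s+1}{1+3\lambda}\right)^{1/3}.
\end{equation}
Here $\lambda$ is the ratio of the Hawking time to the bounce time, and no large number such as $k\sim10^{22}$ appears. For $s=5/2$, the peak moves only from $1.6$ to $2.5$ GeV as $\lambda$ goes from $1$ to $0$.

\section{Comparing with Fermi data}

The interval \eqref{main} coincides with the 1--3 GeV range in which the excess is found to peak \cite{CCMW}. No gamma-ray measurement was used to obtain it.

The population also produces a width, even if each bounce emits a sharp line. For $s=5/2$ and $\lambda\to0$, Eq. \eqref{exact} exceeds half its maximum from $0.92$ to $3.7$ GeV. The broken power law of \cite{CCW} has a break at $2.1\pm0.2$ GeV and photon indices near $1.4$ and $2.6$, which gives a corresponding range of about $0.7$ to $7$ GeV. The sharp-line spectrum is thus narrower than this fit. An intrinsic line width broadens it, since the variances of $\ln E$ add.

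The high-energy tail gives a further test for $p=2$. Take $s_+=3$ and $a_0=1/2$, and integrate Eq. \eqref{philow} from $x$ up to $x_1=(4/11)^{1/3}$. For a sharp line and any $k$,
\begin{equation}
\frac{S(x)}{S_{max}}\le\frac{x^2}{x_1^2}\,e^{2/3}\qquad(x\le x_1).
\end{equation}
At 10 GeV the bound is $0.11$. Equation \eqref{exact} gives $0.08$ in the slow limit, and the growth of $\alpha$ across the QCD threshold lowers this further. The fit of \cite{CCW} has a ratio near $0.4$, which would require a broad line or another source. The recent measurement of \cite{DiMauro} finds about $0.1$. These are comparisons with published summaries of the spectrum. We have not performed a likelihood fit.\\

The secondary photons from hadrons emitted in the bounce were found in \cite{BBSV} to remain below the background. There is another contribution to consider, because the black holes that have not yet bounced emit Hawking photons. The power in direct photons is $\alpha_\gamma/M^2$, with $\alpha_\gamma=3.4\times10^{-5}$, and it peaks near $0.24/M$ \cite{Page,MacGibbon}. For $M\simeq M_*$ this is about $0.13$ GeV.

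For the law \eqref{tau}, the mean bounce power of the same black hole is $\eta/(4kM)$. The ratio of the two powers is $4k\alpha_\gamma E/(\eta\kappa)$, with $E=\kappa/M$. Summing over the population gives the ratio of the Hawking and bounce luminosities,
\begin{equation}\label{R}
R=\frac{4k\alpha_\gamma\bar E}{\eta\kappa}
\simeq\frac{0.027}{\eta}\,\frac{k}{k_*}\,\frac{\bar E}{2~{\rm GeV}},
\end{equation}
where $\bar E$ is the luminosity-weighted mean energy of the bounce photons. This identity holds for any mass spectrum, any spatial distribution and any $\alpha(M)$.

The parameter $k$, which no longer sets the energy, therefore sets the brightness of the bounces relative to the evaporation. The GeV signal dominates up to $k\sim40\,\eta k_*$. For $\eta\sim1$ this extends well into the plateau of Table \ref{tab}. For democratic emission, where $\eta\simeq1/34$ \cite{BR}, the counterpart is already comparable to the excess at $k=k_*$. In either case, a limit on $R$ from data near 100 MeV is an observational upper limit on $k$.

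Secondary Hawking photons add to Eq. \eqref{R}, but they are bounded by the total Hawking power $P_H$. In the solvable case, the total bounce power is $P_b=3\lambda\langle x\rangle P_H$, where the average uses the weight $y^{-s-2}e^{-3\lambda(y-x)}dx$. The exponential increases with $x$, so $\langle x\rangle$ is at least its value at $\lambda=0$. In terms of Euler's beta function,
\begin{equation}
\frac{P_b}{P_H}\ge3\lambda\,\frac{B(2/3,s/3)}{B(1/3,(s+1)/3)},
\end{equation}
which is $1.84\,k_*/k$ for $s=5/2$. At $k=k_*$ the bounces release more energy than the evaporation does in all species together.

\section{Discrimination from other sources and normalization}

It was pointed out in \cite{BRV,BBSV} that distant black holes bounce at a smaller mass, which partly offsets the redshift. The mass was taken to scale as $t^{1/2}$, whereas the fixed mass fraction of \cite{BR} gives $t^{1/3}$. Equation \eqref{peak} contains both laws as limits. At cosmic time $t$, both $M_*$ and $\lambda$ scale as $t^{1/3}$, so the mass at the peak obeys
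\begin{equation}
\frac{d\ln M_{peak}}{d\ln t}=\frac13\left(1+\frac{1}{2+d\ln Q/d\ln x}\right).
\end{equation}
Since $Q$ is positive and increasing, the exponent lies strictly between $1/3$ and $1/2$. It tends to $1/2$ for $\lambda\to\infty$, where $Q$ approaches a constant. It tends to $1/3$ for $\lambda\to0$, where $Q$ vanishes. In the slow limit, a galaxy at redshift $z$ is therefore seen to peak at
\begin{equation}
E_{obs}(z)=\frac{E_{peak}}{1+z}\left(\frac{t_H}{t(z)}\right)^{1/3}.
\end{equation}
At $z=1$, where $t\simeq0.42\,t_H$, this is $0.67\,E_{peak}$. The law of \cite{BBSV} gives $0.77\,E_{peak}$, and a conventional source gives $0.5\,E_{peak}$.\\

A second signature needs no distant galaxy. Each bounce is a flash of $\eta M/E=\eta\kappa/E^2$ photons, and its natural duration, the light-crossing time, is of order $10^{-24}$ s. Bursts of several photons from \emph{nearby} explosions were searched for in \cite{Fichtel} and considered for Planck stars in \cite{BR}. A single flash at the galactic center is far too faint for this, but there are so many flashes that a few deliver two photons.

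For isotropic emission at distance $d$, the number of photons recorded from one flash by an effective area $A$ is Poisson distributed with mean $\mu=\eta\kappa A/(4\pi d^2E^2)$. The mean number of pairs is $\mu^2/2$. For a sharp line, the number of simultaneous pairs per detected photon of energy $E$ is thus
\begin{equation}\label{q}
q(E)=\frac{\eta\kappa A}{8\pi d^2E^2}
\simeq2.9\times10^{-4}\,\eta\,\frac{A}{{\rm m}^2}\left(\frac{\rm GeV}{E}\right)^2,
\end{equation}
where $d=8.2$ kpc. This is independent of the bounce rate, the mass spectrum and the abundance. The two photons share the same direction, energy and arrival time. Neither annihilating dark matter nor pulsars produce such pairs, apart from chance coincidences.

For an order of magnitude, take a flat spectral energy flux of $4\times10^{-7}~{\rm GeV\,cm^{-2}\,s^{-1}}$ between 1 and 3 GeV, representative of the excess. Take also $A=0.6~{\rm m}^2$ and an exposure of $5\times10^{11}~{\rm cm^2\,s}$, representative of the {\it Fermi} mission. This gives $1.3\times10^5$ photons and, by integration of Eq. \eqref{q}, about $11\,\eta$ pairs. A foreground twenty times brighter gives about $0.1$ chance coincidences within a microsecond, before any cut on direction or energy. The test could therefore be within reach of existing exposures if $\eta\sim1$, though not for democratic emission. Both photons would fall in a single readout, so a dedicated reconstruction is required. We have not estimated its efficiency or the instrumental backgrounds.

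Equations \eqref{R} and \eqref{q} involve the emission mechanism only through the product $\eta\kappa$. Eliminating it gives
\begin{equation}\label{kmeas}
k=\frac{2\pi d^2\,E^2q(E)\,R}{\alpha_\gamma\,A\,\bar E}.
\end{equation}
A detection of both signatures would thus measure $k$ without knowledge of $\eta$, $\kappa$ or the mass spectrum.\\

The abundance follows from the same mean power $\eta/(4kM)$. The mass in black holes per unit $\ln M$ is
\begin{equation}
\frac{dM_{tot}}{d\ln M}=\frac{4kM^2S}{\eta}=\frac{x^2\,t_H\,S}{\eta\lambda}.
\end{equation}
For the flux above this is about $1.3/(\eta\lambda)$ solar masses at $x=1$, a fraction of order $10^{-9}/(\eta\lambda)$ of the dark matter in the inner Galaxy. Extrapolated to the whole Universe, such a fraction would be near or above the limits on evaporating PBHs \cite{CKSY21}, depending on $\eta\lambda$ and on the initial spectrum below $M_*$. Moreover, the emission is linear in the PBH density, while the excess follows the square of a profile of inner slope $1.15$ \cite{DiMauro}. To supply all of it, the PBHs must be more concentrated toward the galactic center than a standard halo. This requirement applies equally to \cite{BBSV}, and we offer no mechanism for it. The spectral results above do not depend on the spatial distribution.

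\section{Conclusion}

When black holes evaporate and tunnel at random, the energy of their low-energy signal saturates as the tunneling becomes slow. For broad mass spectra it is then fixed by the age of the Universe and the Hawking law, up to the coefficient relating the wavelength to the horizon. With a wavelength equal to the Schwarzschild radius, the peak lies between $0.98$ and $2.95$ GeV, and no choice of the bounce rate can raise it further. The energy that was fitted in \cite{BBSV} thus becomes a consequence of the model, and the bounce time becomes measurable through Eq. \eqref{kmeas}.

This does not establish that the {\it Fermi} excess is due to bouncing black holes. Its morphology remains unexplained, and $\kappa$ and $\eta$ have yet to be computed from a theory of the white-hole phase. On the observational side, the next steps are a fit of Eq. \eqref{S} together with its Hawking counterpart, and a search for simultaneous photon pairs from the inner Galaxy.

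\end{document}
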